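\documentclass[11pt]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\quot}{/\!\!/}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\operatorname{tr}}

\title[Serre polynomials of character varieties: a short proof]{A short proof that the $SL_n$- and $PGL_n$-character varieties of a free group have the same Serre polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Character varieties, Serre polynomial, Kempf--Ness set, free groups}
\subjclass[2020]{14M35, 14L30, 32S35}

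\begin{document}

\begin{abstract}
Let $\X_rG$ be the $G$-character variety of the free group of rank $r$. We give a short proof of the theorem of Florentino, Nozad and Zamora that $\X_rSL_n$ and $\X_rPGL_n$ have the same Serre polynomial, for all $n$ and $r$. After dividing the Kempf--Ness set by a maximal torus, the action of the center extends, on each fiber of the map $(A_i)\mapsto(A_i^*A_i)$, to an action of a connected group. It is therefore trivial on compactly supported cohomology. No stratification is needed, and the equality for each polystable stratum follows afterwards by induction. The argument applies to every isogeny of connected reductive groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected complex reductive group and let $F_r$ be the free group of rank $r\geq1$. The $G$-character variety of $F_r$ is the affine quotient
\[
\X_rG=\Hom(F_r,G)\quot G=G^r\quot G
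\]
by simultaneous conjugation. Mirror symmetry suggests comparing the Hodge-theoretic invariants of such spaces for Langlands dual groups, the basic pair being $SL_n=SL(n,\CC)$ and $PGL_n=PGL(n,\CC)$; see \cite{HT,GWZ} for the case of Higgs bundles. The varieties $\X_rG$ are in general singular and non-compact, and the invariant considered here is the Serre polynomial, or $E$-polynomial, of their compactly supported cohomology.

The purpose of this article is to give a short proof of the following result.

\begin{thm}\label{thm:main}
For all $r,n\geq1$, the natural map $\X_rSL_n\to\X_rPGL_n$ induces an isomorphism of mixed Hodge structures on $H_c^*(-,\QQ)$. In particular,
\[
E(\X_rSL_n)=E(\X_rPGL_n).
\]
\end{thm}

The equality was conjectured by Lawton and Mu\~noz \cite{LM}, who established it for $n=2,3$ and recorded an arithmetic argument of Mozgovoy for odd $n$. The general case is the main theorem of Florentino, Nozad and Zamora \cite[Theorem 1.1]{FNZ}.

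For a partition $[k]$ of $n$, let $\X_r^{[k]}G$ be the locus of semisimple representations whose irreducible summands have the parts of $[k]$ as their dimensions. The partition $[n]$ gives the irreducible locus $\X_r^{irr}G$. We also recover the refinement in \cite[Theorems 1.2 and 4.9]{FNZ}.

\begin{thm}\label{thm:strata}
For all $r,n\geq1$ and every partition $[k]$ of $n$, the map $\X_r^{[k]}SL_n\to\X_r^{[k]}PGL_n$ induces an isomorphism of mixed Hodge structures on $H_c^*(-,\QQ)$. In particular,
\[
E(\X_r^{[k]}SL_n)=E(\X_r^{[k]}PGL_n),\qquad E(\X_r^{irr}SL_n)=E(\X_r^{irr}PGL_n).
\]
\end{thm}

Both theorems say that multiplying the $r$ matrices by $n$-th roots of unity has no effect on cohomology. The proof rests on one observation. The Kempf--Ness equation $\sum A_iA_i^*=\sum A_i^*A_i$ is preserved when $A_i$ is multiplied on the right by a unitary matrix commuting with $A_i^*A_i$, and among these matrices there is a circle in $SU(n)$ that contains the whole center.

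The article is organized as follows. Sections \ref{sec:top} and \ref{sec:KN} recall classical facts on group actions and on affine quotients. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Theorem \ref{thm:strata} is deduced from it in Section \ref{sec:strata}. Section \ref{sec:general}, which is not needed for either theorem, treats other reductive groups.

\subsection{Comparison with earlier work}

The Serre polynomials of $\X_rGL_n$ were computed by Mozgovoy and Reineke \cite{MR} by counting points over finite fields. The stratification by polystable type was introduced in \cite{FNZ2} and extended to reductive groups in \cite{GZ}; a recent survey is \cite{Za}. The only earlier proof of Theorem \ref{thm:main} for all $n$ that we know of is the one in \cite{FNZ}.

That proof goes from the strata to the whole variety. It treats the reducible strata by equivariant Serre polynomials and special fibrations. For the irreducible stratum, it stratifies $SU(n)^r$, constructs homotopies on the reducible strata, passes to the quotient by equivariant cohomology, and reassembles $SU(n)^r/SU(n)$. It then returns to the complex variety through the deformation retraction of \cite{FL}, and finally has to recover compact supports, which a retraction onto a compact space does not control. Here all these steps are replaced, for Theorem \ref{thm:main}, by a classical reduction to the maximal torus and the Leray spectral sequence of one explicit proper map. We work with compact supports throughout.

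No result of \cite{FNZ} is used, but we take from it the aim of showing that the center acts trivially on cohomology. In Section \ref{sec:strata} we also borrow its ideas of rescaling the summands separately and of reaching the irreducible locus as a complement. Kempf--Ness theory was applied to $\X_rG$ by Florentino and Lawton \cite{FL}. The reduction to the maximal torus comes from work of Conner and Oliver \cite{Co,Ol,LMM}, and Baird \cite{Ba} used a related reduction for commuting tuples. Rotations about an eigenline occur in the Gelfand--Cetlin system \cite{GS}, and extending a finite action to a connected group fiber by fiber is a familiar device for the Hitchin fibration (see \cite{HP}). Our contribution is the fibration of Section \ref{sec:main}, which makes that device available here.

\section{Serre polynomials and group actions}\label{sec:top}

Spaces are locally compact, Hausdorff and second countable, and varieties carry the classical topology. We use sheaf cohomology with coefficients in $\QQ$, which for varieties agrees with singular cohomology. A compact space is \emph{acyclic} if it has the cohomology of a point. The following facts are standard (see \cite{Br}).

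\begin{itemize}
\item[(F1)] If a finite group $C$ acts on $X$, pullback identifies $H_c^*(X/C)$ with $H_c^*(X)^C$.
\item[(F2)] A connected Lie group acting on $X$ acts trivially on $H_c^*(X)$, since a path in the group gives a proper homotopy.
\item[(F3)] A proper map $f:X\to B$ has a Leray spectral sequence $H_c^p(B,R^qf_*\QQ)\Rightarrow H_c^{p+q}(X)$, and the stalk of $R^qf_*\QQ$ at $b$ is $H^q(f^{-1}(b))$. In particular, $f^*$ is an isomorphism if all fibers are acyclic.
\end{itemize}

\subsection{Finite groups}

If a finite group $C$ acts on $X$, we call $X$ \emph{$C$-trivial} when the induced action on $H_c^*(X)$ is trivial.

\begin{lem}\label{lem:trivial}
Let a finite group $C$ act on $X$.
\begin{itemize}
\item[(a)] If $f:X\to B$ is proper and constant on orbits, and all its fibers are $C$-trivial, then $X$ is $C$-trivial.
\item[(b)] If $Y\subset X$ is closed and invariant, and two of the spaces $X$, $Y$, $X\setminus Y$ are $C$-trivial, then so is the third.
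\end{itemize}
\end{lem}

\begin{proof}
By Maschke's theorem, an extension of trivial representations of $C$ over $\QQ$ is trivial. In (a), $C$ acts trivially on the stalks of $R^qf_*\QQ$, hence on these sheaves, hence on the spectral sequence, and so on its abutment. For (b), use the long exact sequence of compactly supported cohomology.
\end{proof}

For a complex quasi-projective variety $X$, the group $H_c^m(X)$ carries a mixed Hodge structure, functorial for proper morphisms \cite{PS}. If $h^{m,p,q}$ are its Hodge numbers, the \emph{Serre polynomial} is
\[
E(X)=\sum_{m,p,q}(-1)^mh^{m,p,q}\,u^pv^q.
\]

\begin{lem}\label{lem:MHS}
Let $\pi:X\to X'$ be a finite surjective morphism of quasi-projective varieties whose fibers are the orbits of a finite group $C$ acting on $X$. If $X$ is $C$-trivial, then $\pi^*:H_c^*(X')\to H_c^*(X)$ is an isomorphism of mixed Hodge structures, and $E(X)=E(X')$.
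\end{lem}

\begin{proof}
As a space, $X'=X/C$, so $\pi^*$ is bijective by (F1). A bijective morphism of mixed Hodge structures is an isomorphism.
\end{proof}

\subsection{Reduction to a maximal torus}

The next statement is a special case of Oliver's transfer (see \cite{LMM}), and rests on the rational form of the Conner conjecture \cite{Co,Ol}. We include the classical argument for completeness.

\begin{prop}\label{prop:torus}
Let a compact connected Lie group $K$ with maximal torus $T$ act on $X$. Then the pullback $H_c^*(X/K)\to H_c^*(X/T)$ is injective.
\end{prop}

\begin{proof}
Let $N$ be the normalizer of $T$. The flag manifold $K/T$ has only even cohomology and has Euler characteristic $|N/T|$, so its free quotient $K/N$ is acyclic. The fiber of $X/N\to X/K$ over the orbit of $x$ is the quotient of $K/N$ by the stabilizer $K_x$. By (F3) and (F1), it is thus enough to prove:
\begin{itemize}
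\item[$(*)$] \emph{If a compact Lie group $L$ acts smoothly on an acyclic closed manifold $Y$, then $Y/L$ is acyclic.}
\end{itemize}

Suppose first that $L$ is a torus. Dividing by one circle at a time, we may assume that $L=S^1$, with $Y$ now a compact acyclic space such that $Y/L$ is finite-dimensional. Let $F$ be the fixed set. The stabilizers outside $F$ are finite, so the equivariant cohomology $H_L^*(Y,F)$ equals $H^*(Y/L,F)$ and vanishes in large degrees. Hence the restriction
\[
\QQ[w]=H_L^*(Y)\longrightarrow H_L^*(F)=H^*(F)\otimes\QQ[w],\qquad\deg w=2,
\]
is bijective in large degrees. This forces $F$ to be acyclic, and then the restriction is bijective in all degrees. So $H^*(Y/L,F)=0$, and $Y/L$ is acyclic.

In general we use induction on $\dim L$. By (F1) we may assume $L$ connected. Let $N_L$ be the normalizer of a maximal torus of $L$. By the torus case and (F1), $Y/N_L$ is acyclic. The fibers of $Y/N_L\to Y/L$ are the quotients of $L/N_L$ by the stabilizers $L_y$. Such a quotient is a point if $L_y=L$, and is acyclic by induction otherwise. Now (F3) gives $(*)$.
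\end{proof}

\section{Character varieties as quotients by compact groups}\label{sec:KN}

We use the Kempf--Ness theorem in its topological form.

\begin{thm}[\cite{KN,Sch}]\label{thm:KN}
Let a complex reductive group $G$, with Lie algebra $\mathfrak g$, act linearly on a finite-dimensional Hermitian vector space $V$, so that a maximal compact subgroup $K$ acts unitarily. For every closed invariant subvariety $R\subset V$, the natural map
\[
\{v\in R:\langle\xi v,v\rangle=0\text{ for all }\xi\in\mathfrak g\}/K\longrightarrow R\quot G
\]
is a homeomorphism.
\end{thm}

Let $GL_n$ act by conjugation on the space $\Mat_n^r$ of $r$-tuples of $n\times n$ matrices, with $\langle A,B\rangle=\sum_i\tr(A_iB_i^*)$. Then
\begin{equation}\label{eq:moment}
\langle\xi\cdot A,A\rangle=\tr\Big(\xi\sum_i(A_iA_i^*-A_i^*A_i)\Big).
\end{equation}
The varieties $\X_rGL_n$ and $\X_rSL_n$ are the subsets of $\Mat_n^r\quot GL_n$ where the invariant functions $\det A_i$ are nonzero, respectively equal to $1$. So, for $G=GL_n$ or $SL_n$, Theorem \ref{thm:KN} gives a homeomorphism
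\begin{equation}\label{eq:KN}
\X_rG\cong\M(G)/U(n),\qquad \M(G):=\Big\{A\in G^r:\sum_iA_iA_i^*=\sum_iA_i^*A_i\Big\}.
\end{equation}

Let $\ZZ_n\subset S^1$ be the group of $n$-th roots of unity. The group $C_{r,n}:=\ZZ_n^r$ acts on $SL_n^r$ by $z\cdot A=(z_1A_1,\dots,z_rA_r)$, with quotient $PGL_n^r$. This action commutes with conjugation and preserves $\M(SL_n)$. Therefore \eqref{eq:KN} is $C_{r,n}$-equivariant, and
\begin{equation}\label{eq:PGL}
\X_rPGL_n=(\X_rSL_n)/C_{r,n}.
\end{equation}

\section{Proof of the main theorem}\label{sec:main}

By \eqref{eq:PGL} and Lemma \ref{lem:MHS}, Theorem \ref{thm:main} follows from the next statement.

\begin{thm}\label{thm:trivial}
The variety $\X_rSL_n$ is $C_{r,n}$-trivial.
\end{thm}

\begin{proof}
Write $C=C_{r,n}$ and $\M=\M(SL_n)$, and let $T\subset U(n)$ be the diagonal torus. By \eqref{eq:KN} and Proposition \ref{prop:torus}, $H_c^*(\X_rSL_n)$ embeds $C$-equivariantly in $H_c^*(\M/T)$. So it suffices to show that $\M/T$ is $C$-trivial. Consider
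\[
f:\M/T\longrightarrow\Mat_n^r/T,\qquad [A_1,\dots,A_r]\longmapsto[A_1^*A_1,\dots,A_r^*A_r].
\]
This map is constant on $C$-orbits. It is proper, because $\M$ is closed in $\Mat_n^r$ and $\|A\|^2=\sum_i\tr(A_i^*A_i)$. Its fiber over the class of $P=(P_1,\dots,P_r)$ is $\M_P/T_P$, where $T_P$ is the stabilizer of $P$ in $T$ and
\[
\M_P=\{A\in\M:A_i^*A_i=P_i\text{ for all }i\}.
\]
By Lemma \ref{lem:trivial}(a) and (F2), it remains to extend the action of $C$ on each nonempty fiber to an action of a connected group. No continuity in $P$ is required.

For each $i$, the Hermitian matrix $P_i$ and the elements of $T_P$ form a commuting family of normal matrices. Choose an orthonormal basis, depending on $i$, in which they are all diagonal. In that basis, define a homomorphism
\[
u_i:S^1\to SU(n),\qquad u_i(z)=\operatorname{diag}(z,\dots,z,z^{1-n}).
\]
Then $u_i(z)$ commutes with $P_i$ and with $T_P$. If $A\in\M_P$ and $B_i=A_iu_i(z_i)$, we have
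\[
\det B_i=1,\qquad B_iB_i^*=A_iA_i^*,\qquad B_i^*B_i=u_i(z_i)^{-1}P_i\,u_i(z_i)=P_i,
\]
so $B\in\M_P$. This defines an action of $(S^1)^r$ on $\M_P$. It commutes with conjugation by $T_P$, and so descends to $\M_P/T_P$. Finally, $u_i(z)=zI$ when $z^n=1$, so this action extends that of $C$.
\end{proof}

\section{The polystable strata}\label{sec:strata}

\subsection{Stratification by polystable type}

The points of $\X_rGL_n$ are the isomorphism classes of semisimple $n$-dimensional representations of $F_r$. For a partition $[k]$ of $n$ with parts $n_1,\dots,n_s$, let $\X_r^{[k]}GL_n$ be the set of classes $\rho_1\oplus\dots\oplus\rho_s$ with $\rho_j$ irreducible of dimension $n_j$. The direct sum morphism
\begin{equation}\label{eq:sum}
\X_rGL_{n_1}\times\dots\times\X_rGL_{n_s}\longrightarrow\X_rGL_n
\end{equation}
is proper by \eqref{eq:KN}, being induced by the closed block-diagonal embedding $\prod_j\M(GL_{n_j})\subset\M(GL_n)$. Its image is closed and constructible, hence Zariski closed, and it is the union of the strata indexed by the refinements of $[k]$. Thus, if we list the strata by decreasing number of parts, the union of each initial segment is Zariski closed. In particular the strata are locally closed.

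Put $\X_r^{[k]}SL_n=\X_r^{[k]}GL_n\cap\X_rSL_n$, and let $\X_r^{[k]}PGL_n$ be the image of $\X_r^{[k]}GL_n$ in $\X_rPGL_n$. Rescaling by $D:=\Hom(F_r,\CC^*)=(\CC^*)^r$ preserves the type $[k]$, and every representation can be rescaled to have determinant $1$. So $\X_r^{[k]}SL_n$ is the full preimage of $\X_r^{[k]}PGL_n$ under the finite quotient \eqref{eq:PGL}. By Lemma \ref{lem:MHS}, Theorem \ref{thm:strata} holds once every $\X_r^{[k]}SL_n$ is known to be $C_{r,n}$-trivial.

\subsection{The strictly polystable strata}

\begin{lem}\label{lem:sum}
Let $[k]$ have parts $n_1,\dots,n_s$. If each $\X_r^{irr}SL_{n_j}$ is $C_{r,n_j}$-trivial, then $\X_r^{[k]}SL_n$ is $C_{r,n}$-trivial.
\end{lem}

\begin{proof}
The preimage of $\X_r^{[k]}SL_n$ under the proper map \eqref{eq:sum} is
\[
Y=\Big\{(\rho_j)\in\prod_j\X_r^{irr}GL_{n_j}:\prod_j\det\rho_j=1\Big\}.
\]
Hence $\X_r^{[k]}SL_n$ is the topological quotient of $Y$ by the finite group permuting factors of equal dimension, and $H_c^*(\X_r^{[k]}SL_n)$ embeds in $H_c^*(Y)$ by (F1). The group
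\[
J=\Big\{(\sigma_j)\in D^s:\prod_j\sigma_j^{n_j}=1\Big\}
\]
acts on $Y$ by rescaling, and its diagonal subgroup $C_{r,n}$ lifts the action on $\X_r^{[k]}SL_n$. So it suffices to show that $J$ acts trivially on $H_c^*(Y)$.

Let $Q=\prod_jC_{r,n_j}\subset J$ and $V=\prod_j\X_r^{irr}SL_{n_j}$. The map $J\times V\to Y$, $(\sigma,\rho)\mapsto(\sigma_j\rho_j)$, is the covering obtained by choosing an $n_j$-th root of the determinant of the $j$-th factor, for each $j$. It is the quotient by $Q$, acting by $q\cdot(\sigma,\rho)=(q\sigma,q^{-1}\rho)$. By hypothesis and the K\"unneth formula, $Q$ acts trivially on $H_c^*(V)$, so
\[
H_c^*(Y)=\big(H_c^*(J)\otimes H_c^*(V)\big)^Q=H_c^*(J/Q)\otimes H_c^*(V).
\]
Here $J$ acts only on the first factor, by translations of $J/Q$. The map $(\sigma_j)\mapsto(\sigma_j^{n_j})$ identifies $J/Q$ with $\{(d_j)\in D^s:\prod_jd_j=1\}\cong D^{s-1}$. This group is connected, so (F2) concludes the proof.
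\end{proof}

\subsection{The irreducible stratum}

\begin{proof}[Proof of Theorem \ref{thm:strata}]
We show by induction on $n$ that all strata of $\X_rSL_n$ are $C_{r,n}$-trivial. For $n=1$ the variety is a point. For $n>1$, the strata with at least two parts are $C_{r,n}$-trivial by Lemma \ref{lem:sum} and the induction hypothesis. Adding them in order of decreasing number of parts, we see from Lemma \ref{lem:trivial}(b) that their closed union is $C_{r,n}$-trivial. So is its complement $\X_r^{irr}SL_n$, by Theorem \ref{thm:trivial} and Lemma \ref{lem:trivial}(b).
\end{proof}

\begin{rem}
The isomorphisms in ordinary cohomology stated in \cite[Theorems 4.8 and 5.11]{FNZ} follow as well. For $\X_rSL_n$, the proof of Theorem \ref{thm:trivial} applies unchanged, since (F1)--(F3) also hold without supports. For the complex manifold $\X_r^{irr}SL_n$, Poincar\'e duality carries the triviality of the action from $H_c^*$ to $H^*$.
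\end{rem}

\section{Other reductive groups}\label{sec:general}

To treat a general group, one replaces the circles $u_i$ by maximal tori.

\begin{thm}\label{thm:general}
Let $Z$ be a finite central subgroup of a connected complex reductive group $G$. Then $\X_rG\to\X_r(G/Z)$ induces an isomorphism of mixed Hodge structures on $H_c^*(-,\QQ)$.
\end{thm}

\begin{proof}
Since $\X_r(G/Z)=(\X_rG)/Z^r$, we must show that $\X_rG$ is $Z^r$-trivial. Let $K$ be a maximal compact subgroup of $G$, with Lie algebra $\mathfrak k$ and maximal torus $T$. Every maximal torus of $K$ contains $Z$. Choose a closed embedding $G\subset SL_m$ with $K\subset SU(m)$, and let $\M\subset G^r$ be the set where \eqref{eq:moment} vanishes for all $\xi\in\mathfrak g$. Then $\X_rG\cong\M/K$ by Theorem \ref{thm:KN}. Exactly as in Section \ref{sec:main}, it suffices to show that each nonempty fiber $\M_P/T_P$ is $Z^r$-trivial. By (F1), we may replace $T_P$ by its identity component $S$.

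By the polar decomposition, $P_i=\exp(\sqrt{-1}\,\xi_i)$ for a unique $\xi_i\in\mathfrak k$, which is therefore fixed by $S$. The subgroup generated by $S$ and $\exp(\mathbb R\xi_i)$ is connected and abelian, so it lies in a maximal torus $T_i$ of $K$. This torus commutes with $P_i$ and with $S$. Right multiplication of $A_i$ by $T_i$ changes neither $A_iA_i^*$ nor $A_i^*A_i$, and so defines an action of $T_1\times\dots\times T_r$ on $\M_P/S$. It extends the action of $Z^r$, and (F2) applies.
\end{proof}

\begin{cor}
The mixed Hodge structure $H_c^*(\X_rG)$ depends only on $r$ and on the Lie algebra of $G$. In particular, if $G$ has no simple factor of type $\mathsf B_l$ or $\mathsf C_l$ with $l\geq3$, and $G^L$ is its Langlands dual, then $E(\X_rG)=E(\X_rG^L)$.
\end{cor}

\begin{proof}
The group $G$ is a quotient, by a finite central subgroup, of the product of a torus and a simply connected semisimple group, and this product is determined by the Lie algebra. Under the stated condition, $G$ and $G^L$ have isomorphic Lie algebras.
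\end{proof}

For these groups, this is the equality of Serre polynomials predicted in \cite[Conjecture 4.10]{FNZ}. The argument does not compare types $\mathsf B_l$ and $\mathsf C_l$, and it does not address the Hodge--Tate part of that conjecture.

\end{document}
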